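\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\newenvironment{proof}{\noindent{\em Proof:\/}\hspace*{3mm}}{\hfill$\Box$\medskip}
\newcommand{\V}{{\cal V}}
\newcommand{\RR}{R_{[0,1]}}
\newcommand{\Lu}{\mbox{\L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Injectives in Arbitrary Varieties of Residuated Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Injectives are described in every variety of bounded hoops and in every variety of MTL-algebras. In the first case they are the retracts of the powers of one algebra from an explicit list. In the second they are retracts of products of compact chains, each of which is finite, profinite, or a finite union of \L ukasiewicz segments. For residuated lattices in general the problem is shown to contain topological dynamics. There is a variety whose injectives are dual to the projective dynamical systems, and whose only simple injective corresponds to the universal minimal system.
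\end{abstract}

\section*{Introduction}

Residuated lattices, always taken here to be commutative, integral and bounded, are the algebraic models of logics without contraction. Most of many-valued logic is concerned with two kinds of them. The prelinear ones are the MTL-algebras. The divisible ones include BL-algebras and Heyting algebras, and their join-free counterparts are the bounded hoops. Each of these two classes has a continuum of subvarieties.

Injectives in this setting have been found one variety at a time. Among Heyting algebras they are the complete boolean algebras \cite{BH}. Among MV-algebras they are the retracts of powers of the standard algebra $\RR$ \cite{Gl}. Freytes \cite{Fr} related the existence of nontrivial injectives to that of a maximum simple algebra, and computed the injectives of sixteen varieties. In each of them the injectives are trivial, or they are the retracts of the powers of one of three chains: $\Lu_2$, $\Lu_3$ or $\RR$. The general structure theorems of Day \cite{Day}, Davey and Werner \cite{DW} and Ouwehand \cite{Ou} depend on finiteness assumptions that arbitrary varieties of residuated algebras do not satisfy.

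We ask how much of this pattern holds in an arbitrary variety, and we obtain three answers.

\begin{enumerate}
\item In any variety of MTL-algebras, every absolute retract is a retract of a product of compact chains. Each of these chains is finite, profinite, or built from a finite chain and finitely many real parameters. The injectives are exactly the retracts of products of those chains that pass an extension test involving chains only. The only possible infinite simple injective is $\RR$ (Theorem~\ref{MTL} and Corollary~\ref{SIMPLE}).

\item In any variety of bounded hoops, or of divisible residuated lattices, the nontrivial injectives, if there are any, are retracts of the powers of a single injective. This algebra is $W$, $\Lu_m\oplus W$ or $\Lu_m^2\oplus W$, where $W$ is a finite MV-chain or $\RR$. We give the exact condition under which each case occurs (Theorem~\ref{HOOP}).

\item Without prelinearity or divisibility the pattern breaks down. There are simple injectives of every finite topological dimension. There is also a variety of residuated lattices whose injectives form a category dual to that of projective dynamical systems. Its unique simple injective determines the universal minimal system (Theorem~\ref{DYN}).
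\end{enumerate}

We do not classify the injectives of all varieties of residuated lattices. By the third result, such a classification would have to include the projective dynamical systems.

In \S1 we fix notation. In \S2 we reduce the study of absolute retracts and injectives to finitely subdirectly irreducible algebras. This reduction is applied to MTL-algebras in \S3 and to bounded hoops in \S4. The connection with dynamics is established in \S5. Table~1 collects the results.

\section{Basic Notions}

For universal algebra we refer to \cite{BS}. A {\bf residuated semilattice} is an algebra $\langle A,\land,\odot,\to,0,1\rangle$ such that $\langle A,\land\rangle$ is a semilattice with bounds $0$ and $1$, $\langle A,\odot,1\rangle$ is a commutative monoid, and $x\odot y\le z$ iff $x\le y\to z$. A {\bf residuated lattice} has the join $\lor$ as a further operation. By a {\bf residuated algebra} we mean an algebra of either type, and $\V$ always denotes a nontrivial variety of one of the two types.

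An {\bf MTL-algebra} is a residuated lattice satisfying $(x\to y)\lor(y\to x)=1$. A residuated algebra is {\bf divisible} iff it satisfies $x\land y=x\odot(x\to y)$. The divisible residuated semilattices are, up to term equivalence, the {\bf bounded hoops}.

Powers $x^n$ refer to $\odot$. We put $\neg x=x\to0$ and $d(x,y)=(x\to y)\land(y\to x)$. Then $d(x,y)=1$ iff $x=y$, and each basic binary operation $*$ satisfies
\begin{equation}\label{LIP}
d(x,x')\odot d(y,y')\le d(x*y,x'*y').
\end{equation}

A {\bf filter} is a nonempty increasing set closed under $\odot$. Congruences correspond to filters, with $x\equiv y$ modulo $F$ iff $d(x,y)\in F$. The {\bf kernel} of a homomorphism is the preimage of $1$. The filter generated by $a$ is $\langle a\rangle=\{x: a^n\le x\mbox{ for some }n\}$. Every filter of a subalgebra is the trace of a filter of the whole algebra, so the congruence extension property (CEP) holds.

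A nontrivial algebra is {\bf irreducible} iff any two nontrivial filters have nontrivial intersection. The irreducible MTL-algebras are the nontrivial chains. The least nontrivial filter, when it exists, is the {\bf monolith}.

\begin{lem}\label{UB}
If $\langle a\rangle\cap\langle b\rangle\neq\{1\}$, then $a$ and $b$ have a common upper bound different from $1$.
\end{lem}

\begin{proof}
Let $c<1$ belong to both filters. Take the largest $k\ge0$ with $a^k\not\le c$ and put $c'=a^k\to c$. Then $c\le c'<1$ and $a\le c'$. Now repeat the argument with $b$ and $c'$.
\end{proof}

An algebra $Q\in\V$ is {\bf injective} iff for all $A\le B$ in $\V$ each homomorphism $A\to Q$ extends to $B$. It is an {\bf absolute retract} iff it is a retract of all its extensions in $\V$. Injectives are absolute retracts, and they are closed under products and retracts. Since $\{0,1\}$ is a subalgebra of each nontrivial algebra, every simple algebra of $\V$ embeds in every nontrivial injective. A simple algebra in which all simple algebras of $\V$ embed is called {\bf maximum simple}.

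An extension $A\le B$ is {\bf essential} iff each nontrivial filter of $B$ meets $A$ nontrivially. Essential extensions of irreducible algebras are irreducible. If $F$ is a filter of $A\le B$ and $G$ is maximal among the filters of $B$ with $G\cap A=F$, then $B/G$ is an essential extension of $A/F$. In particular, an algebra with no proper essential extension in $\V$ is an absolute retract.

We write $\Lu_n$ for the MV-chain with $n\ge2$ elements. We use the following facts from \cite{CDM}. The simple MV-algebras are the subalgebras of $\RR$. The infinite ones are dense in $\RR$ and generate the variety of all MV-algebras. A nontrivial MV-chain has exactly one homomorphism into $\RR$. Finite MV-algebras are products of finite chains.

An element $x$ is {\bf dense} iff $\neg x=0$. The dense elements form a filter $Ds(A)$. The next lemma is known; see \cite{CT}.

\begin{lem}\label{GLIV}
If $A$ is divisible, then $A/Ds(A)$ is an MV-algebra. In particular, simple divisible algebras are MV-algebras.
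\end{lem}

\begin{proof}
Let $u=\neg\neg x\to x$. Since $\neg x\le u$ we have $\neg u\le\neg\neg x$, so
$$\neg u=\neg\neg x\odot(\neg\neg x\to\neg u)=\neg\neg x\odot\neg(\neg\neg x\odot u)=\neg\neg x\odot\neg x=0.$$
Thus the quotient is divisible and involutive, that is, an MV-algebra.
\end{proof}

The {\bf ordinal sum} $A\oplus B$ is formed by placing $B\setminus\{1\}$ above $A\setminus\{1\}$ and identifying the two units. The operations $\odot$ and $\to$ extend those of the summands, with $x\odot y=y\to x=x$ for $x\in A\setminus\{1\}$ and $y\in B$. The three-element Heyting algebra is $H_3=\Lu_2\oplus\Lu_2$.

\section{Absolute retracts and irreducible algebras}

\begin{definition}
{\rm A tuple $(x_1,\dots,x_m)$ is {\it $(b,n)$-separated} iff $d(x_i,x_j)^n\le b$ whenever $i\ne j$.}
\end{definition}

The following lemma, and the use of the Erd\H os--Rado theorem below, come from Taylor's theory of residual smallness \cite{Ta}. Item 2 is essentially \cite[Theorem 3.3]{Fr}.

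\begin{lem}\label{COMP}
Let $Q$ be an absolute retract in $\V$.
\begin{enumerate}
\item A set of equations with parameters in $Q$, in any number of unknowns, is solvable in $Q$ whenever its finite subsets are.
\item Each nonempty down directed $X\subseteq Q$ has an infimum. It satisfies every equation in one unknown, with parameters, that all members of $X$ satisfy.
\item For each $b<1$ and each $n$ there is $m$ such that $Q$ has no $(b,n)$-separated $m$-tuple.
\end{enumerate}
\end{lem}

\begin{proof}
1) Solve the equations in an elementary extension and apply a retraction.

2) Apply 1 to the given equations together with the conditions $y\le z\le x$, where $x\in X$ and $y$ is a lower bound of $X$. Each finite subset is solved by a member of $X$.

3) Otherwise 1 gives a $(b,n)$-separated family indexed by a set larger than $Q$. Its members are distinct, because $b<1$.
\end{proof}

\begin{definition}
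{\rm A {\it test} is a statement $\tau(b)$ of the form: there is $\bar y$ such that $s(\bar x,\bar y,b)=1$ for all $\bar x$ and all $s\in\Sigma$. Here $\bar x,\bar y$ are finite tuples and $\Sigma$ is a possibly infinite set of terms.}
\end{definition}

Tests are preserved by direct products and by surjective homomorphisms.

\begin{lem}\label{LOC}
Let $Q$ be an absolute retract in $\V$ and let $b<1$. Suppose that a test $\tau(b)$ fails in $Q$ and holds in $Q/\langle b\rangle$. Then there is $c$ with $b\le c<1$ such that, for every homomorphism $h:Q\to B\in\V$ with $h(c)<1$, the test $\tau(h(b))$ fails in $B$.
\end{lem}

\begin{proof}
Otherwise, for each $c$ with $b\le c<1$, choose $h_c:Q\to B_c$ such that $h_c(c)<1$ and $\tau(h_c(b))$ holds. Consider the induced map $Q\to Q/\langle b\rangle\times\prod_c B_c$.

If $x<1$ belongs to $\langle b\rangle$, then Lemma~\ref{UB} gives $c<1$ above both $x$ and $b$, and $h_c(x)<1$. So the map is an embedding. The product satisfies the test and retracts onto $Q$. Hence $Q$ satisfies the test, a contradiction.
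\end{proof}

\begin{theo}\label{RED}
Every absolute retract $Q$ in $\V$ is a retract of a product of irreducible absolute retracts of cardinality at most $2^{\aleph_0}$. If $Q$ is injective, the factors can be chosen injective.
\end{theo}

\begin{proof}
Fix $a<1$ in $Q$. It suffices to find a homomorphism from $Q$ to an algebra $E$ of the required kind that does not send $a$ to $1$. Indeed, $Q$ then embeds in the product of these algebras, and so is a retract of it.

For a term $p(\bar x,\bar y)$, let $D_p$ be the free algebra of $\V$ on $\bar x,\bar y$ modulo $\langle p\rangle$. Call $p$ {\it consistent} iff $D_p$ is nontrivial. Let $\Sigma_p$ be the set of equations in $\bar y$ that hold in $D_p$. Suppose that $Q$ is injective. If $\bar b\in Q$ satisfies $\Sigma_p$, then $\bar y\mapsto\bar b$ defines a homomorphism on a subalgebra of $D_p$. It extends to $D_p$, so $p(\bar x,\bar b)=1$ is solvable in $Q$. For consistent $p$ such a tuple $\bar b$ exists, because $\{0,1\}\to Q$ extends to $D_p$.

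We construct elements $a=c_1\le c_2\le\cdots<1$ and tests $\tau_k$.
\begin{enumerate}
\item[(a)] If $k$ is even, or $Q$ is not injective, $\tau_k(b)$ says that there is a $(b,k)$-separated $m_k$-tuple. Here $m_k$ is given by Lemma~\ref{COMP} for $c_k$ and $k$.
\item[(b)] If $k$ is odd and $Q$ is injective, $\tau_k(b)$ says that some $\bar y$ satisfies $\Sigma_{p_k}$ and $p_k(\bar x,\bar y)^k\le b$ for all $\bar x$. Here $p_1,p_3,\dots$ lists each consistent term infinitely often.
\end{enumerate}
In both cases $\tau_k(c_k)$ fails in $Q$ and holds in $Q/\langle c_k\rangle$. Let $c_{k+1}$ be the element provided by Lemma~\ref{LOC}.

Let $G$ be a filter maximal with respect to containing no $c_k$. Let $B\in\V$ be any essential extension of $Q/G$, and write $c_k$ also for the image of $c_k$ in $B$. Then every $\tau_k(c_k)$ fails in $B$. Moreover, each nontrivial filter of $B$ contains some $c_k$. Therefore $B$ is irreducible, and
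\begin{equation}\label{COF}
\mbox{for each $x<1$ in $B$, we have $x^k\le c_k$ for all large $k$.}
\end{equation}

Colour each two-element subset $\{x,y\}$ of $B$ by an even $k$ with $d(x,y)^k\le c_k$. By (a) there is no infinite homogeneous set, so $|B|\le2^{\aleph_0}$ by the Erd\H os--Rado theorem. Consequently $Q/G$ has a maximal essential extension $E$. It is an irreducible absolute retract, and the image of $a$ in it is not $1$.

Now suppose that $Q$ is injective. Let $A\le D$ in $\V$ and let $f:A\to E$. By Lemma~\ref{COMP}, to extend $f$ it is enough to prove the following: if $\bar a\in A$ and $p(\bar x,\bar a)=1$ is solvable in $D$, then $p(\bar x,f\bar a)=1$ is solvable in $E$. (Finitely many equations can be combined into one, using $d$ and $\land$.)

Such a $p$ is consistent, and $f\bar a$ satisfies $\Sigma_p$. By (b), for infinitely many $k$ there is $\bar x\in E$ with $p(\bar x,f\bar a)^k\not\le c_k$. This condition becomes stronger as $k$ grows. So an elementary extension $E^*$ of $E$ contains a tuple $\bar x$ for which $u=p(\bar x,f\bar a)$ satisfies $u^k\not\le c_k$ for all $k$. By (\ref{COF}), $\langle u\rangle\cap E=\{1\}$. Thus $E^*/\langle u\rangle$ is an extension of $E$ in which the equation is solvable, and it retracts onto $E$.
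\end{proof}

\section{Injectives in varieties of MTL-algebras}

\begin{lem}\label{STAB}
Let $Q$ be an absolute retract and let $F$ be a linearly ordered filter of $Q$. Then each element of $F$ has an idempotent power. If $F$ has a least element, then $F$ is complete.
\end{lem}

\begin{proof}
Let $b\in F$, $b<1$. By Lemma~\ref{COMP} there are $i<j$ with $d(b^{2i},b^{2j})\not\le b$. Since $F$ is a chain, $b\le b^{2i}\to b^{2j}$. Hence $b^{2i+1}\le b^{2j}\le b^{2i+2}$, and the powers of $b$ stabilize. The second claim follows from item 2 of Lemma~\ref{COMP}.
\end{proof}

The next lemma is an algebraic form of Koles\'arov\'a's theorem that left-continuous Archimedean t-norms are continuous \cite{Ko}; compare also \cite{HM}.

\begin{lem}\label{DIV}
Let $E$ be an MTL-chain with monolith $\mu$ and without a coatom. If $y\le x$ and $x\to y\in\mu$, then $y=x\odot(x\to y)$.
\end{lem}

\begin{proof}
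Put $s=x\to y$ and suppose that $x\odot s<y$. Choose $c\in\mu$ with $y\to(x\odot s)<c<1$. If $c\to s>s$, then $x\odot(c\to s)>y$. This gives $c\odot y\le c\odot(c\to s)\odot x\le s\odot x$, contrary to the choice of $c$.

So $c\to s=s$, whence $c^n\to s=s$ for all $n$. As $s\in\mu=\langle c\rangle$, we get $s=1$. Then $x\odot s=x=y$, a contradiction.
\end{proof}

\begin{definition}
{\rm An MTL-chain is of {\it segment type} iff it has the following form. There are a finite, possibly trivial, MTL-chain $C$ and real numbers $\ell_i\in[0,1]$ and $\gamma_{ij}\ge0$ for $i,j\in C$, with $\ell_1=1$ and $\gamma_{1j}=0$. The universe is $\{(i,r):i\in C,\ 0\le r\le\ell_i\}$. We have $(i,r)<(j,s)$ iff $i<j$, or $i=j$ and $r>s$. Finally,
$$(i,r)\odot(j,s)=\big(i\odot j,\ \min\{\ell_{i\odot j},\ \gamma_{ij}+r+s\}\big).$$}
\end{definition}

For trivial $C$ this chain is $\RR$. Extensions of this kind also arise in Vetterlein's analysis of t-norms \cite{Ve}.

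\begin{theo}\label{CHAIN}
Let $E$ be a chain that is an absolute retract in a variety of MTL-algebras. Then one of the following holds:
\begin{enumerate}
\item $E$ is finite;
\item $E$ is the inverse limit of an infinite sequence of finite chains;
\item $E$ is of segment type.
\end{enumerate}
In each case $E$ is a compact metrizable topological algebra.
\end{theo}

\begin{proof}
Let $F$ be a nontrivial filter and let $b\in F$, $b<1$. If $x\not\equiv y$ modulo $F$, then $d(x,y)<b$. So $E/F$ is finite by Lemma~\ref{COMP}. For the same reason, $E$ is finite if it has a coatom. Assume from now on that $E$ is infinite.

Suppose first that $E$ has no monolith. The nontrivial filters form a chain and have finite index. So they form a sequence $F_1\supset F_2\supset\cdots$ with intersection $\{1\}$, and $E$ embeds in the inverse limit of the $E/F_k$. Let $(x_k/F_k)_k$ be a point of this limit, and choose $b_k\in F_k\setminus F_{k+1}$. Any finitely many of the conditions $b_k\le d(z,x_{k+1})$ are satisfied by $z=x_n$ for large $n$. By Lemma~\ref{COMP} they have a common solution $z$, and then $z\equiv x_k$ modulo $F_k$ for all $k$. This is case 2.

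Suppose now that $E$ has a monolith $\mu$. Each $b<1$ in $\mu$ generates $\mu$. So, by Lemma~\ref{STAB}, $\mu$ has an idempotent least element $e$ and is complete. By Lemma~\ref{DIV}, $\mu$ is a simple divisible algebra with bottom $e$. By Lemma~\ref{GLIV} it is a subalgebra of $\RR$. Being complete and without a coatom, it is all of $\RR$. Write
$$\mu=\{w_r:0\le r\le1\},\qquad w_0=1,\qquad w_r\odot w_s=w_{\min\{1,r+s\}}.$$

Let $C=E/\mu$. The class $i$ of an element $x$ has greatest element $t_i=e\to x$. By Lemma~\ref{DIV}, this class is $t_i\odot\mu$. Define $\ell_i$ by $w_{\ell_i}=t_i\to(t_i\odot e)$, so that $t_i\odot w_r=t_i\odot e$ iff $r\ge\ell_i$.

If $t_i\odot w_r=t_i\odot w_s$ with $r<s$, then this element is fixed by all powers of $w_{s-r}$, and so it equals $t_i\odot e$. Hence $r\mapsto t_i\odot w_r$ is a strictly decreasing bijection from $[0,\ell_i]$ onto the class $i$. Put $(i,r)=t_i\odot w_r$, and define $\gamma_{ij}$ by $t_i\odot t_j=(i\odot j,\gamma_{ij})$. This exhibits $E$ as a chain of segment type.

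The last claim is clear in cases 1 and 2. In case 3, regard $E$ as a finite disjoint union of real segments. We have $d((i,r),(i,s))=w_{|r-s|}$, while $d(x,y)\notin\mu$ for $x,y$ in different segments. So the operations are continuous by (\ref{LIP}).
\end{proof}

\begin{theo}\label{MTL}
Let $\V$ be a variety of MTL-algebras.
\begin{enumerate}
\item Each absolute retract in $\V$ is a retract of a product of chains of $\V$ of the three kinds in Theorem~\ref{CHAIN}. In particular, it is a retract of a compact Hausdorff algebra of $\V$.
\item The injectives in $\V$ are exactly the retracts of products of chains $E\in\V$ that are of these three kinds and satisfy:

$(*)$ for each chain $B\in\V$, every embedding of a subalgebra of $B$ into $E$ extends to a homomorphism $B\to E$.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorems~\ref{RED} and \ref{CHAIN}, it only remains to show that a nontrivial chain $E$ satisfying $(*)$ is injective. Let $A\le D$ in $\V$ and let $f:A\to E$. Take a filter $G$ of $D$ maximal with $G\cap A=\ker f$. Then $D/G$ is an essential extension of the nontrivial chain $f(A)$. So it is irreducible, and hence a chain. Now apply $(*)$ to $D/G$.
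\end{proof}

\begin{coro}\label{SIMPLE}
If a variety $\V$ of MTL-algebras has a nontrivial injective, then it has exactly one simple injective $M$, up to isomorphism. This algebra is either finite or $\RR$, and the semisimple injectives are the retracts of its powers.
\end{coro}

\begin{proof}
Let $Q$ be a nontrivial injective and let $M$ be a simple quotient of $Q$. Each simple algebra of $\V$ embeds in $Q$, and hence in $M$.

If $M$ has a coatom, it is finite, by Lemma~\ref{COMP} applied to its copy in $Q$. Otherwise, by Lemmas~\ref{DIV} and \ref{GLIV}, $M$ is an infinite subalgebra of $\RR$. Then $\RR\in\V$, so $\RR$ embeds in $M$ and $M=\RR$.

In both cases every endomorphism of $M$ is bijective. Applying this to the composite $M\to Q\to M$, we see that $M$ is a retract of $Q$, and so is injective. Any simple injective embeds in $M$ and contains a copy of $M$, so it is isomorphic to $M$. Finally, a semisimple algebra of $\V$ embeds in a power of $M$, and subalgebras of powers of $M$ are semisimple.
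\end{proof}

For instance, a variety of MTL-algebras that contains all MV-algebras and some simple algebra that is not an MV-algebra has only trivial injectives. This covers the varieties ${\cal MTL}$ and ${\cal IMTL}$ of \cite{Fr}.

The algebras $\Lu_2$ and $\RR$ are injective chains of the first and third kinds. The second kind also occurs. The example uses the generalized rotation of \cite{AFU}.

\begin{example}
{\rm Let $q_1,q_2,\dots\in(0,1)$ be distinct rationals converging to an irrational number. Let $W_k$ be a finite subalgebra of $\RR$ containing $q_k$, and call its least element $e_k$. In the ordinal sum $H=W_1\oplus W_2\oplus\cdots$, put $\delta x=x\lor q_k$ for $x\in W_k$.

Form $E$ by placing below $H$ an order-reversed copy $\{y^-:y\in\delta H\}$ of $\delta H$, with $0=1^-$. For $x\in H$ put $x\odot y^-=(x\to y)^-$, and put $y^-\odot z^-=0$. Then $E$ is an MTL-chain in which
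$$x\to y^-=(\delta(x\odot y))^-,\qquad y^-\to z^-=z\to y.$$
In particular $\neg\neg e_k=q_k$. The chain $E$ is the inverse limit of the finite chains $E/\langle e_k\rangle$, and each of these is isomorphic to a subalgebra of $E$.

We check $(*)$ in the variety generated by $E$. By J\'onsson's lemma and CEP, we may take $B$ to be a nontrivial quotient of an ultrapower of $E$. The ultrapower has components $W_j$ for standard and nonstandard $j$. There is a homomorphism $\rho:B\to E$ that is the identity on the standard components surviving in $B$ and sends the other components to $1$.

Let $A\le B$ and let $f:A\to E$ be an embedding. Let $x\in A$, $x<1$, come from $W_j$. Since $x$ is not nilpotent, $f(x)\in W_k\setminus\{1\}$ for some $k$. A power of $f(x)$ is $e_k$, so the same power of $x$ is $e_j$. Hence $f(q_j)=f(\neg\neg e_j)=q_k$.

The part of $A$ that comes from $W_j$ is an MV-chain. On it, $f$ must be the unique homomorphism into $\RR$, namely the standard part map. So $q_k$ is the standard part of $q_j$. This forces $j=k$ and $f(x)=\rho(x)$. The remaining elements of $A$ are $0$, $1$ and negations of such elements $x$. Thus $\rho$ extends $f$, and $E$ is injective.}
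\end{example}

\section{Injectives in varieties of bounded hoops}

In this section $\V$ is a variety of bounded hoops or of divisible residuated lattices. We use the theorem of Blok and Ferreirim \cite{BF} that a subdirectly irreducible hoop is an ordinal sum $N\oplus S$, where $S$ is a nontrivial linearly ordered Wajsberg hoop. The only idempotents of such an $S$ are $1$ and, if it exists, the least element.

\begin{prop}\label{SHAPE}
An irreducible injective $E$ in $\V$ is isomorphic to $W$ or to $M^k\oplus W$. Here $W$ is a finite MV-chain or $\RR$, $M$ is a finite MV-chain that is maximum simple in $\V$, and $k\in\{1,2\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{COMP}, $Ds(E)$ has a least element $e$, which is idempotent. If $e=1$, put $W=E$; this is an MV-algebra by Lemma~\ref{GLIV}. If $e<1$, put $W=Ds(E)$; this is a divisible algebra with bottom $e$.

In the second case $W$ is also an MV-algebra. To see this we use the argument of \cite[Theorem 4.11]{Fr}. The dense elements of $W$ have a least member $e'$, which is idempotent and satisfies $e'\to e=e$. Suppose $e'<1$. Then $\{0,e',1\}$ and $\{0,e,1\}$ are copies of $H_3$, so $E$ has an endomorphism $h$ with $h(e')=e$. The element $h(e)$ is dense and lies below $e$, so $h(e)=e$. Thus $e=h(e'\to e)=e\to e=1$, a contradiction. Hence $e'=1$, and Lemma~\ref{GLIV} applies to $W$.

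In both cases $W$ is an irreducible MV-algebra, and so a chain. By Lemma~\ref{STAB} it is simple and complete. Hence it is finite or $\RR$. This finishes the case $e=1$.

Let $e<1$. Then $W$ is a minimal nontrivial filter, so it is the monolith of $E$. By the theorem of Blok and Ferreirim, $E=N\oplus S$ with $W\subseteq S$. The idempotent $e$ is then the least element of $S$, so $S=W$.

By Lemma~\ref{GLIV}, $N\cong E/W$ is a nontrivial MV-algebra. Distinct elements $x,y$ of $N$ satisfy $d(x,y)\le e$, so $N$ is finite by Lemma~\ref{COMP}. Write $N=M_1\times\cdots\times M_k$ with finite chains $M_i$. Every simple algebra of $\V$ embeds in $E$, and therefore in each $M_i$. So all the $M_i$ are isomorphic to one maximum simple algebra $M$.

Suppose $k\ge3$, and let $x=(1,0,\dots,0)\in N$. The subalgebra $\{0,x,\neg x,e,1\}$ has an automorphism interchanging $x$ and $\neg x$. Extend it to an endomorphism of $E$. The extension fixes $e$, so it is injective, and it induces an automorphism of the finite algebra $N$. This is impossible, since $x$ is an atom of the boolean algebra of idempotents of $N$ and $\neg x$ is not.
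\end{proof}

\begin{definition}
{\rm An algebra is {\it capped} iff it has a monolith generated by a dense idempotent.}
\end{definition}

\begin{theo}\label{HOOP}
Let $\V$ be a nontrivial variety of bounded hoops or of divisible residuated lattices. If $\V$ has no maximum simple algebra, then its injectives are trivial. Otherwise the maximum simple algebra $M$ is a finite MV-chain or $\RR$, and the following hold.
\begin{enumerate}
\item Suppose that $M$ is finite and that $\V$ contains an algebra $E=M^k\oplus W$ in which every capped algebra of $\V$ embeds, where $k\in\{1,2\}$ and $W$ is a finite MV-chain or $\RR$. Then the injectives are exactly the retracts of powers of $E$.
\item In all other cases the injectives are exactly the retracts of powers of $M$.
\end{enumerate}
\end{theo}

\begin{proof}
A simple quotient of a nontrivial injective is maximum simple. This proves the first assertion.

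Let $M$ be maximum simple. By Lemma~\ref{GLIV} it is a subalgebra of $\RR$. If it is infinite, then $\RR\in\V$ and $M=\RR$. The only homomorphism into $M$ from a subalgebra of $M$ is the inclusion. A variety with CEP whose maximum simple algebra has this property has that algebra as an injective \cite[Theorem 2.4]{Fr}. So $M$ is injective, and it is the only simple injective.

Now let $E=M^k\oplus W$ be a nonsimple irreducible injective, as in Proposition~\ref{SHAPE}, with $e$ the least element of $W$. Let $B\in\V$ be capped, with its monolith generated by the dense idempotent $b$. The map $\{0,b,1\}\to\{0,e,1\}$ extends to a homomorphism $B\to E$. This is injective, because it does not send $b$ to $1$. So $E$ satisfies the hypothesis of item 1.

Two algebras satisfying that hypothesis embed in each other, and so are isomorphic. Also, $M$ is a retract of $M^k\oplus W$ by the diagonal embedding. In view of Theorem~\ref{RED}, it remains to prove that an algebra $E$ as in item 1 is injective. Let $A\le B$ in $\V$, let $f:A\to E$, and put $A'=f(A)$.

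Suppose first that $A'\cap W=\{1\}$. For bounded hoops, $M^k$ is a subalgebra of $E$ containing $A'$. For residuated lattices, no two elements of $A'\setminus\{1\}$ have join $1$ in $M^k$, because their join in $E$ would be $e$. So $A'$ is a chain. Its projections to $M$ then coincide, and it lies in the diagonal copy of $M$. In both cases $A'$ is contained in an injective subalgebra of $E$, so $f$ extends.

Suppose now that $A'\cap W\ne\{1\}$. Then $e\in A'$, and $e$ generates the monolith of $A'$. Take a filter $G$ of $B$ maximal with $G\cap A=\ker f$. Then $B/G$ is an essential extension of $A'$, so it is capped. Hence there is an embedding $g:B/G\to E$. It is enough to show that $g|_{A'}$ is the restriction of an automorphism of $E$.

Write $A'=N'\oplus W'$, with MV-subalgebras $N'\le M^k$ and $W'\le W$. We have $g(e)=e$, because $e$ is the only dense idempotent of $E$ below $1$. Thus $g$ embeds $W'$ in $W$ and $N'$ in $M^k$. On $W'$ it is the identity. The only homomorphisms $N'\to M$ are the projections. Since $k\le2$ and $g$ is injective, $g|_{N'}$ is either the identity or the interchange of the two coordinates. Both are induced by automorphisms of $E$ that fix $W$ pointwise.
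\end{proof}

For varieties of BL-algebras only $k=1$ is possible, since $M^2\oplus W$ is not prelinear. For varieties of Heyting algebras, $M=W=\Lu_2$.

\section{Injectives and dynamical systems}

By a {\bf system} we mean a compact Hausdorff space $X$ with a continuous map $T:X\to X$. Morphisms are continuous maps commuting with $T$. The free system on a set $J$ is $\beta(J\times\NN)$ with the shift. The {\bf projective} systems are the retracts of the free ones. A nonempty system is {\bf minimal} iff it has no nonempty proper closed invariant subset.

Let $U$ be a minimal subsystem of $\beta\NN$. We use the following classical facts \cite{El,HS}: $U$ is a retract of $\beta\NN$, every minimal system is a quotient of $U$, and every endomorphism of $U$ is bijective. It is called the {\bf universal minimal system}, and it is not metrizable. For a related duality between projective systems and injective operator algebras, see \cite{HP}.

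Fix $\eps=1/200$. For a system $X$, put
$$L(X)=\{f\in C(X,[0,1]):\ \eps f(Tx)\le f(x)\mbox{ for all }x\}.$$
In this section inequalities refer to the order of the real numbers. The algebraic order of $L(X)$ is the {\it reverse} pointwise order. Thus $\land$ is the maximum, $\lor$ is the minimum, the unit is the zero function, and the bottom is the constant function $1$. Define
$$f\odot g=\min\{1,f+g\},\qquad (f\to g)(x)=\sup_{k\ge0}\eps^k\max\{0,(g-f)(T^kx)\}.$$
The function $f\to g$ is the numerically least member of $L(X)$ above $g-f$. So $L(X)$ is a residuated lattice. It is a conuclear image, in the sense of \cite{MT}, of an MV-algebra of continuous functions.

Let $P=L(\beta\NN)$, identified with the set of sequences $f\in[0,1]^{\NN}$ such that $\eps f(n+1)\le f(n)$ for all $n$. It is a compact topological algebra in the product topology, and the shift $(Sf)(n)=f(n+1)$ is a continuous endomorphism of it. For a homomorphism $y:A\to P$, write $y_n(f)=y(f)(n)$. Then
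\begin{equation}\label{REC}
y_n(f\to g)=\max\{y_n(g)-y_n(f),\ \eps\,y_{n+1}(f\to g)\}.
\end{equation}
Hence $y_n(f\to g)$ equals $y_n(g)-y_n(f)$ when this difference is at least $\eps$, and is at most $\eps$ otherwise. In particular, $y_n(\neg f)=1-y_n(f)$ when $y_n(f)\le1-\eps$.

\begin{lem}\label{SEP}
Let $y,z:A\to P$ be homomorphisms with $y_0\ne z_0$. Then there is $g\in A$ with $y_0(g)\le1/4$ and $z_0(g)\ge3/4$.
\end{lem}

\begin{proof}
Call $y_0(g)$ and $z_0(g)$ the {\it values} of $g$. Put $\gamma(g)=|y_0(g)-z_0(g)|$ and $D=\sup_g\gamma(g)>0$. Say that $g$ is {\it wide} iff one value is at most $1/4$ and the other is at least $3/4$. Negation interchanges these two conditions, so it suffices to find a wide element. Suppose that there is none.

{\it Claim: if the values $s\le t$ of $g$ are at most $1-\eps$, then $\gamma(g)\le D/2$.}

If $t\le1/2$, then $\gamma(g^2)=2\gamma(g)$. If $s\ge1/2$, then $\gamma((\neg g)^2)=2\gamma(g)$. So let $s<1/2<t$. Then $s>\eps$, since $g^2$ is not wide. Replacing $g$ by $\neg g$ if necessary, we may therefore assume $s+t\le1$.

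Consider $g'=\neg g\to g^2$. One of its values is $t$. The other is $3s-1$, since otherwise it would be at most $\eps$ and $(g')^2$ would be wide. Hence $\gamma(g')=(t-s)+(1-2s)\ge2\gamma(g)$. This proves the claim.

Now choose $g$ with $\gamma(g)>0.9D$, and let $s<t$ be its values. By the claim, $t>1-\eps$. Then $s>1/4$, as $g$ is not wide.

Suppose $s\le1-4\eps$. One value of $\neg g$ is $1-s$, and the other is at most $\eps$. So $\gamma(\neg g)\ge\frac34(1-s)\ge\frac34\gamma(g)>D/2$, contrary to the claim.

Thus $s>1-4\eps$, and so $D<5\eps$. The values of $\neg g$ are at most $4\eps$, and they are not both zero. Let $u$ be the highest power of $\neg g$ whose values are both at most $3/4$. One of them exceeds $3/4-4\eps$. Put $v=u\to g$.

The values of $v$ are the differences of the values of $g$ and $u$, because these differences exceed $1/4-4\eps>\eps$. Hence $\gamma(g)\le\gamma(u)+\gamma(v)$. One value of $v$ is below $1/4+4\eps$, so both are below $1/4+9\eps<1/3$. Therefore $3\gamma(v)=\gamma(v^3)\le D$. By the claim, $\gamma(u)\le D/2$. We obtain $\gamma(g)\le5D/6$, a contradiction.
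\end{proof}

\begin{lem}\label{RIG}
If $y,z:A\to P$ are homomorphisms and $y_0=z_0$, then $y=z$.
\end{lem}

\begin{proof}
Since $S$ is an endomorphism, it suffices to prove $y_1=z_1$. Suppose not. One of $y_1,z_1$ differs from $y_0=z_0$; say it is $y_1$. Apply Lemma~\ref{SEP} to the pairs $(Sz,Sy)$ and $(y,Sy)$, and take the join of the two elements obtained. This gives $g\in A$ with
$$y_1(g)\ge3/4,\qquad z_1(g)\le1/4,\qquad y_0(g)=z_0(g)\le1/4.$$

Let $u=\neg g\to g$. By (\ref{REC}), $y_0(u)=\eps y_1(u)$ and $z_0(u)=\eps z_1(u)$. So $y_1(u)=z_1(u)$. But (\ref{REC}) also gives $z_1(u)\le\eps$ and $y_1(u)\ge y_1(g)-y_1(\neg g)\ge1/2$, a contradiction.
\end{proof}

\begin{prop}\label{LIM}
Let $A\le P^I$, with projections $\pi_i$. Every homomorphism $h:A\to P$ is a pointwise limit of homomorphisms $S^n\pi_i|_A$.
\end{prop}

\begin{proof}
Let $Y$ be the closure in $P^A$ of the set of all $S^n\pi_i|_A$. It is compact and consists of homomorphisms. Suppose $h\notin Y$. By Lemmas~\ref{RIG} and \ref{SEP}, for each $y\in Y$ there is $g_y\in A$ with $y_0(g_y)\le1/4$ and $h_0(g_y)\ge3/4$.

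By compactness, the join $g$ of finitely many of the $g_y$ satisfies $y_0(g)<1/2$ for all $y\in Y$. Thus $g\le\neg g$ at every point of $I\times\NN$. This means that $g\land\neg g=\neg g$ holds in $A$, so $h_0(g)\le h_0(\neg g)$. But $h_0(g)\ge3/4$ and $h_0(\neg g)\le1/4$.
\end{proof}

\begin{coro}\label{CLOSED}
Every closed subalgebra $C$ of $P$ with $S(C)\subseteq C$ is injective in the variety it generates.
\end{coro}

\begin{proof}
Let $B\le C^I$, let $F$ be a filter of $B$, let $A\le B/F$, and let $f:A\to C$. Let $A'\le B$ be the preimage of $A$. By Proposition~\ref{LIM}, the composite $A'\to A\to C$ is the limit of the maps $S^n\pi_i$ along an ultrafilter on $I\times\NN$. The same limit defines a homomorphism $B\to C$. Its kernel contains $F$, since $F\subseteq A'$. So it induces an extension of $f$ to $B/F$.
\end{proof}

\begin{theo}\label{DYN}
Let ${\cal P}$ be the variety of residuated lattices generated by $P$.
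\begin{enumerate}
\item In ${\cal P}$, the injectives, the absolute retracts and the retracts of powers of $P$ coincide.
\item The functor $L$ is a dual equivalence between the category of projective systems and the category of injectives of ${\cal P}$.
\item Up to isomorphism, the only simple injective in ${\cal P}$ is $L(U)$. It contains a copy of $L(X)$ for every minimal system $X$.
\item For each $n\ge1$, some subvariety of ${\cal P}$ has a simple injective that is a compact topological algebra on an $n$-dimensional convex polytope.
\end{enumerate}
\end{theo}

\begin{proof}
1) By Corollary~\ref{CLOSED}, $P$ is injective. So it suffices to embed each absolute retract $Q$ in a power of $P$. Write $Q=B/F$ with $B\le P^I$, and let $Y$ be the closure of the set of all $S^n\pi_i|_B$. Let $x\in B$ lie in the kernel of every $y\in Y$ whose kernel contains $F$. We show that $x\in F$.

Fix $m$, and let $Y_m=\{y\in Y:y_0(x)\ge1/m\}$. For each $y\in Y_m$ there is $f\in F$ such that $y(f)$ is not the zero sequence. Then $y_0(f)>0$, by the definition of $P$. Since $Y_m$ is compact and $F$ is closed under $\odot$, there is a single $f\in F$ with $y_0(f)=1$ for all $y\in Y_m$.

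So at each point of $I\times\NN$, either $f=1$ or $x<1/m$. At points of the second kind, $d(x^j,x^k)\ge(k-j)x\ge x$ for $1\le j<k\le m$. Hence $f\odot d(x^j,x^k)\ge x$ at every point. This says that the image of $(x,x^2,\dots,x^m)$ in $Q$ is $(x/F,1)$-separated. As $m$ is arbitrary, Lemma~\ref{COMP} gives $x\in F$.

2) For $x\in X$, define $\mathrm{ev}_x:L(X)\to P$ by $\mathrm{ev}_x(f)=(f(T^nx))_n$. These homomorphisms embed $L(X)$ in $P^X$. The map $x\mapsto\mathrm{ev}_x$ is continuous and satisfies $S\,\mathrm{ev}_x=\mathrm{ev}_{Tx}$. It is injective, because $L(X)$ contains every continuous function with values in $[\eps,1]$. By Proposition~\ref{LIM}, its image is the set of all homomorphisms $L(X)\to P$.

Consequently each homomorphism $L(X)\to L(X')$ has the form $f\mapsto f\circ\rho$ for a unique morphism $\rho:X'\to X$. So $L$ is full and faithful.

Now $P^J\cong L(Z)$ for the free system $Z=\beta(J\times\NN)$. The idempotent endomorphisms of $L(Z)$ correspond to the idempotent endomorphisms $\rho$ of $Z$, and their images are isomorphic to $L(\rho(Z))$. The claim follows from 1.

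3) Let $X$ be minimal and let $f\in L(X)$ be nonzero. Then $f>\delta>0$ on a nonempty open set $O$. By minimality, $X=O\cup T^{-1}O\cup\dots\cup T^{-m}O$ for some $m$. So $f\ge\eps^m\delta$ everywhere, and a power of $f$ is the bottom element. Hence $L(X)$ is simple.

Since $U$ is projective, $L(U)$ is a simple injective, and every simple algebra of ${\cal P}$ embeds in it. If $M$ is another simple injective, there are embeddings $L(U)\to M\to L(U)$. Their composite is bijective, by 2 and the properties of $U$. So $M\cong L(U)$.

4) Let $C$ be the set of $n$-periodic sequences in $P$. It is a closed subalgebra with $S(C)\subseteq C$, and it is an $n$-dimensional convex polytope. It is isomorphic to $L(X)$ for the $n$-cycle $X$, so it is simple. It is injective in the variety it generates, by Corollary~\ref{CLOSED}.
\end{proof}

\begin{table}[h]
\begin{center}{\small
\begin{tabular}{|p{4.1cm}|p{8cm}|}\hline
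\multicolumn{1}{|c|}{Variety} & \multicolumn{1}{c|}{Nontrivial injectives, if any}\\ \hline\hline
Any variety of MTL-algebras & Retracts of products of finite, profinite or segment type chains satisfying $(*)$\\ \hline
Any variety of bounded hoops or of divisible residuated lattices & Retracts of powers of one algebra $W$, $\Lu_m\oplus W$ or $\Lu_m^2\oplus W$, where $W$ is $\Lu_n$ or $\RR$\\ \hline
Any variety of BL-algebras & Retracts of powers of one algebra $W$ or $\Lu_m\oplus W$\\ \hline
Any variety of Heyting algebras & Retracts of powers of one of $\Lu_2$, $H_3$, $\Lu_2^2\oplus\Lu_2$\\ \hline
${\cal P}$ & The algebras $L(X)$, for nonempty projective systems $X$\\ \hline
\end{tabular}}
\caption{Summary of the results}
\end{center}
\end{table}

\end{document}
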